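# Homotopy Operators without Derivatives: Fluxes of Optimal Regularity in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homotopy operator is constructed that inverts the total divergence using only values of the given differential function. It applies in any number of independent variables and to every null Lagrangian that is locally bounded and Borel measurable.

If a null Lagrangian of order $M$ is of class $C^s$, $s\ge0$, the operator returns a flux of order at most $M$ in the Hölder–Zygmund class of index $s+1/M$. The gain $1/M$ is shown to be optimal for all $s$, all $M$ and all dimensions. The classical formulas, by contrast, differentiate the integrand up to $M$ times.

A closed form in one dimension and an extension to differential-difference functions are included.

*Key words:* homotopy operator, exactness, null Lagrangian, total divergence, Hölder regularity

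## 1. Introduction

Recovering a flux $\mathbf F$ from $f=\operatorname{Div}\mathbf F$ is a basic step in the computation of conservation laws. Hereman, Deconinck and Poole [8] gave an elementary solution in one dimension (1D). For an exact function $f$ of order $M$ they showed that

$$
F=\int_0^1\Big(\sum_{i=0}^{M-1}u_{ix}\sum_{k=i+1}^{M}(-D_x)^{k-i-1}\frac{\partial f}{\partial u_{kx}}\Big)[\lambda u]\,\frac{d\lambda}{\lambda},\tag{1}
$$

and they found a similar formula on the lattice. Formula (1) needs fewer differentiations than the operator of Anderson and Olver [1,11], to which it is equivalent.

Later work treated several independent variables and singular integrands [13], non-exact expressions [5], and concise fluxes by means of partial Euler operators [9]. The lattice theory is developed in [10]. All these operators act on derivatives of $f$, of order up to $M$ in the continuous case. They therefore presuppose that $f$ is smooth.

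Less is known for rough integrands. Ball, Currie and Olver [3] classified the continuous null Lagrangians that depend only on the derivatives of one fixed order. Olver and Sivaloganathan [12] treated first-order integrands that also depend on $x$ and $u$. Baldi, Franchi and Pansu [2] obtained continuous primitives of rough closed forms on Heisenberg groups, which are the first-order jet spaces of one dependent variable. We know of no result that covers general rough null Lagrangians of higher order, or that determines the best regularity of their fluxes.

This paper settles both points. No differentiability, and not even continuity, is needed to invert the divergence. Moreover, the flux can be chosen smoother than $f$ by $1/M$ of a derivative, and in general by no more. The main case is that of at least two independent variables and $M\ge2$. For smooth $f$, the existence of some flux of order $M$ is known [1].

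The construction uses three earlier ideas. Gluing functions over the faces of a simplex in jet space is due to Young [18]; see also [16]. Passing from cochains to differential forms with partitions of unity goes back to Weil [15] and Whitney [17]. Averaging over base points, so that derivatives fall on a smooth weight, is Bogovskii's device [4]. Here these are combined on one sequence of nested simplices, which gives a telescoping formula. No differential forms are needed.

Our aims are to: (i) define a homotopy operator that does not differentiate $f$, (ii) prove that it inverts the divergence on all locally bounded Borel null Lagrangians, (iii) show that its fluxes have optimal regularity, and (iv) give its 1D and differential-difference versions.

## 2. Exactness of nonsmooth differential functions

Let $x\in\mathbb R^d$, $u\in\mathbb R^N$ and $M\ge1$. We write $u_\alpha$ for the jet variables and $D_1,\dots,D_d$ for the total derivatives. It is convenient to separate the highest derivatives from the rest:

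$$
z=\big(x,(u_\alpha)_{|\alpha|\le M-1}\big),\qquad u^{(M)}=(u_\alpha)_{|\alpha|=M}.
$$

A *differential function* of order $M$ is a locally bounded Borel function $f(z,u^{(M)})$ on the whole jet space. For smooth $u$, the function of $x$ obtained by inserting $u$ into $f$ is denoted by $f[u]$. As in [8], we assume $f[0]=0$. This normalization is removed after Theorem 12.

**Definition 1.** The function $f$ is *exact* if there is a vector $\mathbf F$ of differential functions, of any finite order, such that $\operatorname{div}\mathbf F[u]=f[u]$ in the sense of distributions for every smooth $u$. We then write $f=\operatorname{Div}\mathbf F$. The function $f$ is *null* if

$$
\int\big(f[u+\varphi]-f[u]\big)\,dx=0\qquad\text{for all }u\in C^\infty,\ \varphi\in C_c^\infty.\tag{2}
$$

When $\mathbf F$ is $C^1$ and $f$ is continuous, $f=\operatorname{Div}\mathbf F$ has its usual pointwise meaning. When $f$ is $C^{M+1}$, the first variation shows that (2) is the usual test with the Euler operator.

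An exact function is null, because $\mathbf F[u+\varphi]-\mathbf F[u]$ has compact support. By cutting off $u$ away from the support of $\varphi$, one sees that (2) is equivalent to $\int f[u]\,dx=0$ for all $u\in C_c^\infty$.

**Example 2.** Let $w=(w^1,\dots,w^d)$ consist of $d$ jet variables of order less than $M$. For any bounded Borel function $a$, put $f=a(w)\det(D_iw^j)$. If $u$ has compact support, the map $x\mapsto w$ has degree zero. The area formula then gives $\int f[u]\,dx=0$, so $f$ is null.

**Definition 3.** The class $C^0$ here denotes the locally bounded Borel functions. For $s>0$, $C^s$ is the usual local class of $s$ times continuously differentiable or Hölder functions, and $\mathcal Z^s$ is the local Hölder–Zygmund class.

We use three standard facts [14, Section 2.5]:

- $\mathcal Z^s=C^s$ if $s$ is not an integer.
- For $0<\vartheta<3$, a continuous $g$ is in $\mathcal Z^\vartheta$ if and only if its third differences satisfy $|\Delta_h^3g|\le C|h|^\vartheta$ locally.
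- A $C^k$ function whose $k$th derivatives are in $\mathcal Z^\vartheta$ is in $\mathcal Z^{k+\vartheta}$.

Below, estimates on the jet space are uniform on compact sets. Constants $C$ never depend on the level $l$ introduced next.

## 3. Derivation of the continuous homotopy operator

We first introduce a sequence of simplices shrinking to $x$, then an action attached to each simplex, and finally an average of these actions.

Let $v_0,\dots,v_d$ be the vertices of a regular simplex centered at the origin. Extend them periodically by $v_{l+d+1}=v_l$, and put $\varepsilon_l=2^{-l}$ for $l\in\mathbb Z$. Any $d+1$ consecutive points $\varepsilon_lv_l$ span a simplex with the origin in its interior. The next point lies on the open segment from the origin to the first vertex, so it is also interior.

Hence we can fix $\kappa>0$ such that all points of the form

$$
a_l=x+\varepsilon_l(v_l+\xi_l),\qquad|\xi_l|\le\kappa,\tag{3}
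$$

have the following property: $a_l,\dots,a_{l+d}$ are affinely independent, and $a_{l+d+1}$ is interior to their convex hull.

Any $d+1$ of these $d+2$ points then span a simplex. By periodicity and compactness, that simplex, rescaled by $1/\varepsilon_l$, is the image of a standard simplex under an affine map with uniformly bounded distortion.

**Definition 4.** A *node* of level $l$ is a triple $b=(l,a,p)$ with $a\in\mathbb R^d$ and $p\in C^\infty(\mathbb R^d,\mathbb R^N)$. A set of nodes is *admissible* if its levels are distinct, lie among $d+2$ consecutive integers, and its points have the form (3) for a common $x$.

A *simplex* $\sigma$ is a nonempty admissible set of $|\sigma|\le d+1$ nodes. The convex hull of its points is $[\sigma]$. We write $\varepsilon_\sigma$ and $p_\sigma$ for the scale and the function of its node of lowest level.

Fix a small $\delta>0$ and put $r_\tau=\delta^{|\tau|}\varepsilon_\tau$. Let $g_\tau$ be the indicator function of the $2r_\tau$-neighborhood of $[\tau]$, smoothed with a fixed mollifier scaled to radius $r_\tau$. Then $g_\tau=1$ within distance $r_\tau$ of $[\tau]$, $g_\tau=0$ beyond distance $3r_\tau$, and $|\partial^\gamma g_\tau|\le Cr_\tau^{-|\gamma|}$.

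Write $\tau'\succ\tau$ if $\tau'$ has fewer nodes than $\tau$. Ties are broken by the lexicographic order of the levels.

**Definition 5.** The *interpolant* of a simplex $\sigma$ is

$$
w_\sigma=\sum_{\tau\subset\sigma}\lambda^\sigma_\tau\,p_\tau,\qquad
\lambda^\sigma_\tau=g_\tau\prod_{\tau'\subset\sigma,\ \tau'\succ\tau}(1-g_{\tau'}),\tag{4}
$$

where $\tau$ and $\tau'$ run over nonempty subsets.

The weights add up to $1-\prod_\tau(1-g_\tau)$, which equals $1$ near $[\sigma]$.

**Lemma 6.** *If $\delta$ is small enough, then $w_\sigma=w_{\sigma'}$ near $[\sigma']$ for every simplex $\sigma$ and every face $\sigma'\subset\sigma$.*

*Proof.* In a standard simplex with barycentric coordinates $t_i$, the distance to a face $\tau$ is comparable to $\sum_{i\notin\tau}|t_i|+\sum_{i\in\tau}\max(-t_i,0)$. Bounded distortion therefore gives a constant $C_0$ with two properties. Disjoint faces of $\sigma$ are at least $\varepsilon_\sigma/C_0$ apart, and intersecting faces satisfy

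$$
\operatorname{dist}(y,[\tau\cap\sigma'])\le C_0\big(\operatorname{dist}(y,[\tau])+\operatorname{dist}(y,[\sigma'])\big).
$$

Choose $\delta<2^{-d-3}/C_0$.

Let $\operatorname{dist}(y,[\sigma'])<\min_{\tau\subset\sigma}r_\tau$, and suppose that $\tau\not\subset\sigma'$ and $g_\tau(y)\neq0$. The distances from $y$ to $[\tau]$ and to $[\sigma']$ add up to at most $4r_\tau<\varepsilon_\sigma/C_0$. Thus $\tau\cap\sigma'$ is a nonempty proper subset of $\tau$, and

$$
\operatorname{dist}(y,[\tau\cap\sigma'])\le4C_0r_\tau<\delta^{-1}2^{-d-1}r_\tau\le r_{\tau\cap\sigma'}.
$$

So $g_{\tau\cap\sigma'}(y)=1$, and $\tau\cap\sigma'\succ\tau$.

It follows that $\lambda_\tau^\sigma(y)=0$ for all $\tau\not\subset\sigma'$. For $\tau_0\subset\sigma'$, the weights $\lambda^\sigma_{\tau_0}(y)$ and $\lambda^{\sigma'}_{\tau_0}(y)$ differ only by factors $1-g_\tau(y)$ with $\tau\succ\tau_0$ and $\tau\not\subset\sigma'$. If such a factor is not $1$, both weights contain the zero factor $1-g_{\tau\cap\sigma'}(y)$. Hence the two weights agree. ■

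**Definition 7.** The *action* of an ordered simplex $\sigma=(b_0,\dots,b_d)$ is

$$
A(b_0,\dots,b_d)=\operatorname{sgn}\det(a_1-a_0,\dots,a_d-a_0)\int_{[\sigma]}f[w_\sigma](y)\,dy.\tag{5}
$$

The action changes sign when two nodes are exchanged. The next lemma is the only place where (2) is used in the derivation.

**Lemma 8.** *Let $f$ be null, and let $b_0,\dots,b_{d+1}$ be admissible with increasing levels. Then*

$$
A(b_0,\dots,b_d)=\sum_{i=0}^dA(b_0,\dots,b_{i-1},b_{d+1},b_{i+1},\dots,b_d).\tag{6}
$$

*Proof.* Let $\sigma$ be the simplex on the left and $\sigma_i$ those on the right. Since $a_{d+1}$ is interior to $[\sigma]$, the sets $[\sigma_i]$ subdivide $[\sigma]$, and all have the orientation of $\sigma$. Define $w$ on $[\sigma]$ by $w=w_{\sigma_i}$ on $[\sigma_i]$.

Given $y\in[\sigma]$, let $\tau$ be the smallest face of the subdivision that contains $y$. By Lemma 6, $w$ is well defined and equals $w_\tau$ near $y$. If $y$ is on the boundary of $[\sigma]$, then $\tau\subset\sigma$, so $w=w_\sigma$ near $y$.

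Thus $\varphi=w-w_\sigma$, extended by zero, is in $C_c^\infty$. Equation (6) is (2) for $w_\sigma$ and $\varphi$. ■

We now average over the nodes. Let $\mathcal P$ be the space of $\mathbb R^N$-valued polynomials of degree less than $M$, and let

$$
T_z(y)=\sum_{|\alpha|<M}u_\alpha\frac{(y-x)^\alpha}{\alpha!}
$$

be the Taylor polynomial of $z$. Fix a probability density $\varrho(\xi,q)\in C_c^\infty(\mathbb R^d\times\mathcal P)$ supported in $|\xi|<\kappa$.

**Definition 9.** The probability measure $\mu_l(z)$ on nodes of level $l$ is the image of $\varrho\,d\xi\,dq$ under

$$
a=x+\varepsilon_l(v_l+\xi),\qquad
p(y)=\begin{cases}T_z(y)+\varepsilon_l^M\,q\big((y-x)/\varepsilon_l\big),&l\ge1,\\ 0,&l\le0.\end{cases}\tag{7}
$$

For $l\ge1$, the density of $\mu_l(z)$ in the variables $(a,p)$ is $\varrho(\xi,q)$ times a constant independent of $z$, where

$$
\xi=\frac{a-x}{\varepsilon_l}-v_l,\qquad q(t)=\varepsilon_l^{-M}(p-T_z)(x+\varepsilon_lt).\tag{8}
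$$

This density is smooth in $z$. Applying $D_i$ to it, with $(a,p)$ fixed, defines a signed measure $D_i\mu_l$.

Since $D_iT_z(y)=\sum_{|\alpha|=M-1}u_{\alpha+e_i}(y-x)^\alpha/\alpha!$, the measure $D_i\mu_l$ is obtained by replacing $\varrho$ with

$$
\frac1{\varepsilon_l}\Big\{-\frac{\partial\varrho}{\partial\xi^i}
+\frac{\partial\varrho}{\partial q}\cdot\Big(\frac{\partial q}{\partial t^i}-\sum_{|\alpha|=M-1}u_{\alpha+e_i}\frac{t^\alpha}{\alpha!}\Big)\Big\}.\tag{9}
$$

Here the dot denotes the derivative of $\varrho$ in the direction of the polynomial in parentheses. For $l\le0$ only the first term occurs.

Thus $D_i\mu_l$ has total mass zero, has total variation at most $C/\varepsilon_l$, and is affine in $u^{(M)}$. A measure placed in a slot of $A$ will mean that this slot is integrated against it.

**Definition 10.** The *continuous homotopy operator* is

$$
\mathcal Hf=\sum_{l=1-d}^\infty\mathbf H_l,\qquad
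H_l^i=\sum_{\pi(1)=i}\operatorname{sgn}\pi\;A\big(\mu_l,\mu_{l+d},D_{\pi(2)}\mu_{l+1},\dots,D_{\pi(d)}\mu_{l+d-1}\big),\tag{10}
$$

where $\pi$ runs over the permutations of $\{1,\dots,d\}$ with $\pi(1)=i$.

All derivatives in (10) act on the fixed weight $\varrho$. None acts on $f$.

**Example 11.** In 1D, $H_l=A(\mu_l,\mu_{l+1})$ is the mean action between two consecutive nodes. In 2D,

$$
\mathbf H_l=\big(A(\mu_l,\mu_{l+2},D_2\mu_{l+1}),\ -A(\mu_l,\mu_{l+2},D_1\mu_{l+1})\big).
$$

**Theorem 12.** *A locally bounded Borel function $f$ of order $M$ is exact if and only if it is null. In that case*

$$
f=\operatorname{Div}\mathcal Hf.
$$

*The series (10) converges locally uniformly. Its sum is a polynomial of degree at most $d-1$ in $u^{(M)}$, whose coefficients are continuous functions of $z$. If $f$ does not depend on $x$, neither does $\mathcal Hf$.*

*Proof.* We have seen that exact functions are null. Let $f$ be null.

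*Step 1: convergence.* The action is a locally bounded Borel function of the nodes, and the densities are smooth with compact support. Hence each $\mathbf H_l$ is smooth. By (9), it has degree at most $d-1$ in $u^{(M)}$.

Let $l\ge1$. On the simplex $[\sigma]$, each function $p$ occurring in $\mathbf H_l$ satisfies

$$
|\partial^\gamma(p-T_z)|\le C\varepsilon_l^{M-|\gamma|},\qquad|\gamma|\le M.\tag{11}
$$

The weights in (4) add up to $1$, and their derivatives of order $j$ are $O(\varepsilon_l^{-j})$. So $w_\sigma$ also satisfies (11), and its $M$-jet stays in a compact set.

Therefore $A=O(\varepsilon_l^d)$. Each of the $d-1$ differentiated measures contributes a factor $C/\varepsilon_l$, which gives

$$
\mathbf H_l=O(\varepsilon_l).\tag{12}
$$

This proves the claims on convergence and on the form of the sum. The last claim holds because the construction commutes with translations of $x$.

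*Step 2: telescoping.* Put

$$
W_l=\sum_\pi\operatorname{sgn}\pi\;A\big(\mu_l,D_{\pi(1)}\mu_{l+1},\dots,D_{\pi(d)}\mu_{l+d}\big).
$$

In $\sum_iD_iH_l^i$, the terms with two derivatives on one measure cancel by antisymmetry in $\pi$. What remains is

$$
\begin{aligned}
\operatorname{Div}\mathbf H_l={}&\sum_\pi\operatorname{sgn}\pi\;A\big(\mu_l,D_{\pi(1)}\mu_{l+d},D_{\pi(2)}\mu_{l+1},\dots,D_{\pi(d)}\mu_{l+d-1}\big)\\
&-\sum_\pi\operatorname{sgn}\pi\;A\big(\mu_{l+d},D_{\pi(1)}\mu_l,D_{\pi(2)}\mu_{l+1},\dots,D_{\pi(d)}\mu_{l+d-1}\big),
\end{aligned}
$$

where the first two slots have been exchanged in the second sum.

In the first sum, move the second slot to the end and relabel $\pi$ cyclically. Each operation contributes $(-1)^{d-1}$, so this sum equals $W_l$.

For the second sum, integrate (6) against

$$
\mu_{l-1}\otimes D_{\pi(1)}\mu_l\otimes\dots\otimes D_{\pi(d)}\mu_{l+d-1}\otimes\mu_{l+d}.
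$$

The terms with $i\ge1$ vanish, because they omit a node whose measure has mass zero. Hence $\mu_{l+d}$ may be replaced by $\mu_{l-1}$ in the first slot, and the second sum equals $W_{l-1}$. We obtain

$$
\operatorname{Div}\mathbf H_l=W_l-W_{l-1}.\tag{13}
$$

All nodes in $W_{-d}$ have $p=0$, so $W_{-d}=0$.

*Step 3: the limit.* Fix a smooth $u$ and an integer $L\ge d$. Evaluate all measures on the jet of $u$ at $x$. For the levels above $L$, keep the distribution of $a$ but take $p=u$. Mark the resulting quantities with a tilde.

Step 2 used only that the measures are probability measures, smooth in $x$ and supported on admissible nodes. Therefore

$$
\operatorname{div}\sum_{l=1-d}^{L+1}\widetilde{\mathbf H}_l=\widetilde W_{L+1}.\tag{14}
$$

For $l\le L-d$ we have $\widetilde{\mathbf H}_l=\mathbf H_l[u]$. By Taylor's theorem, $p=u$ also satisfies (11), so the other $d+1$ terms are $O(\varepsilon_L)$. Thus the sum in (14) tends to $(\mathcal Hf)[u]$ locally uniformly as $L\to\infty$.

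In $\widetilde W_{L+1}$ every node has $p=u$, so $w_\sigma=u$ near $[\sigma]$. Consequently $\widetilde W_{L+1}=k_L*f[u]$. The kernel $k_L$ is supported in a ball of radius $C\varepsilon_L$, and $\|k_L\|_{L^1}\le C\varepsilon_L^d\varepsilon_L^{-d}=C$.

To compute $\int k_L$, replace $f[u]$ by $1$. The action becomes $\det(a_1-a_0,\dots,a_d-a_0)/d!$. The mean of each point $a$ is $x$ plus a constant, so $D_j\tilde\mu_l$ has mass zero and first moment $e_j$. Hence

$$
\int k_L=\frac1{d!}\sum_\pi\operatorname{sgn}\pi\,\det(e_{\pi(1)},\dots,e_{\pi(d)})=1.
$$

So $\widetilde W_{L+1}\to f[u]$ in $L^1_{\rm loc}$. Passing to the limit in (14) proves the theorem. ■

If $f[0]\neq0$, the same proof gives $f=\operatorname{Div}\mathcal Hf+W_{-d}$. The last term is a smooth function of $x$ alone and can be integrated with respect to $x^1$.

## 4. Regularity of the flux

The terms of (10) can be differentiated in two ways. One may let the derivatives fall on $f$ at no cost, or on $\varrho$ at a cost of $\varepsilon_l^{-M}$ each. Balancing the two gives the gain in regularity.

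**Theorem 13.** *Let $s\ge0$ and let $f\in C^s$ be null of order $M$. Then $\mathcal Hf\in\mathcal Z^{s+1/M}$. In particular, $\mathcal Hf\in C^{s+1/M}$ whenever $s+1/M$ is not an integer.*

*Proof.* Each $\mathbf H_l$ is smooth, so it suffices to treat the terms with $l\ge1$. Put $\varepsilon=\varepsilon_l$, and let $\zeta$ collect the parameters $(\xi,q)$ of the $d+1$ nodes. Substitute $y=x+\varepsilon t$ in (5). By (4) and (7), the simplex $S_\zeta=([\sigma]-x)/\varepsilon$ and the function

$$
R_\zeta(t)=\varepsilon^{-M}(w_\sigma-T_z)(x+\varepsilon t),\qquad t\in S_\zeta,
$$

do not depend on $z$. The derivatives of $R_\zeta$ up to order $M$ are bounded uniformly in $l$.

By (9), each coefficient of $\mathbf H_l$, as a polynomial in $u^{(M)}$, has the form $\varepsilon I_K$, where

$$
I_K(z)=\int\!\!\int_{S_\zeta}K(z,\zeta,t)\,f\Big(x+\varepsilon t,\ \big(\partial^\gamma T_z(x+\varepsilon t)+\varepsilon^{M-|\gamma|}\partial^\gamma R_\zeta(t)\big)_{|\gamma|\le M}\Big)\,dt\,d\zeta.\tag{15}
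$$

The kernel $K$ is *tame* in the following sense. It is smooth, it vanishes unless every $(\xi,q)$ lies in the support of $\varrho$, and each of its derivatives is locally bounded uniformly in $l$. Integrals with tame kernels have two properties.

(a) $\|I_K\|_{C^s}\le C$. Indeed, the argument of $f$ in (15) is a polynomial in $z$ with bounded coefficients, and the domain of integration does not depend on $z$.

(b) Each first derivative of $I_K$ equals $\varepsilon^{-M}I_{K'}$ for a tame $K'$. To see this, return to the variables $(a,p)$ of the nodes and to $y$. The Jacobian is independent of $z$. So are $[\sigma]$ and $f[w_\sigma](y)$, and therefore only $K$ has to be differentiated. By (8), the derivatives of $\zeta$ and $t$ with respect to $z$ are $\varepsilon^{-M}$ times polynomials in $(z,\zeta)$ with bounded coefficients. The chain rule produces $K'$.

Write $s=k+\beta$ with $k$ an integer and $0\le\beta<1$. Let $G_l$ be a $k$th derivative of a coefficient of $\mathbf H_l$. By (a), the series of coefficients converges in $C^k$. Applying (b) twice and then (a), we find

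$$
\|G_l\|_{C^\beta}\le C\varepsilon_l,\qquad\|\nabla^2G_l\|_{C^\beta}\le C\varepsilon_l^{1-2M},
$$

with the supremum norm when $\beta=0$. Hence

$$
|\Delta_h^3G_l|\le C|h|^\beta\min\big(\varepsilon_l,\ \varepsilon_l^{1-2M}|h|^2\big).
$$

Use the first bound when $\varepsilon_l^M\le|h|$ and the second otherwise. Both sums are geometric, and each is at most $C|h|^{\beta+1/M}$. Since $0<\beta+1/M<2$, we have $\sum_lG_l\in\mathcal Z^{\beta+1/M}$. ■

**Example 14.** Let $a(u,v)$ be the indicator function of a sector with vertex at the origin, and let $f=a\,(u_xv_y-u_yv_x)$. Here $M=1$. The classical formula [11,13] only differentiates $f$ with respect to first derivatives, so it can be applied. It returns the discontinuous flux

$$
\tfrac12a\,(uv_y-vu_y,\ vu_x-uv_x).
$$

The flux $\mathcal Hf$ is in $\mathcal Z^1$, so it is Hölder continuous with every exponent below $1$.

For $f=a(u,u_x)\,(u_xu_{xy}-u_yu_{xx})$ with $a$ bounded and Borel, the classical integrand contains derivatives of $a$ and is not defined as a function. By Example 2 and Theorem 13, $\mathcal Hf$ is a flux of class $C^{1/2}$.

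When $d\ge2$, a flux is not unique, and one might hope to gain more by adding a curl. The next theorem rules this out.

**Theorem 15.** *Let $d,N,M\ge1$, $s\ge0$ and $s'>s+1/M$. There is a null function $f\in C^s$ of order $M$, independent of $x$, that has no flux of class $C^{s'}$ of any order.*

*Proof.* Let $Y_i$ denote the $i$th derivative of the first component of $u$ with respect to $x^1$, and let $Y=(Y_0,\dots,Y_{M-1})$. Give $Y_i$ the weight $M-i$. Choose a non-integer $\vartheta$ with $s+1/M<\vartheta<s'$, and put

$$
m=2\,M!,\qquad\mathcal N(Y)=\Big(\sum_{i=0}^{M-1}Y_i^{\,m/(M-i)}\Big)^{1/m},\qquad G=\mathcal N^{M\vartheta}.
$$

Define $f=D_1G$ for $Y\ne0$ and $f=0$ for $Y=0$. Then $f=B_0(Y)+Y_MB_1(Y)$. The functions $B_0$ and $B_1$ are smooth for $Y\neq0$ and weighted homogeneous of degree $M\vartheta-1>Ms$.

We check that $f\in C^s$, with $s=k+\beta$ as before. Each differentiation lowers the weighted degree by at most $M$. So the derivatives of $B_0$ and $B_1$ up to order $k$ extend continuously to $Y=0$, and a $k$th derivative $B$ has degree greater than $M\beta$.

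Fix a small $c_0>0$ and take $Y$ and $h$ in the unit ball. If $|h|\ge c_0\mathcal N(Y)^M$, both $B(Y)$ and $B(Y+h)$ are $O(|h|^\beta)$. Otherwise $\mathcal N$ is comparable to $\mathcal N(Y)$ on the segment from $Y$ to $Y+h$, and

$$
|B(Y+h)-B(Y)|\le C|h|\,\mathcal N(Y)^{M\beta-M}\le C|h|^\beta.
$$

Thus $f\in C^s$.

The smooth functions $G_\eta=(\mathcal N^m+\eta)^{M\vartheta/m}$ tend to $G$ locally uniformly as $\eta\downarrow0$. Their derivatives $D_1G_\eta$ tend to $f$ pointwise and locally boundedly, since $M\vartheta>1$. Hence $f=\operatorname{Div}(Ge_1)$ in the sense of Definition 1, and $f$ is null.

Suppose that $f=\operatorname{Div}\mathbf F$ with $\mathbf F\in C^{s'}$. Write $x=(x^1,x')$. Take a nonzero $\psi(x')\in C_c^\infty$ and a function $\chi(x^1)\in C_c^\infty$ equal to $1$ near $0$. Let $u_c$ have first component $c\,\chi\psi$ and all other components zero.

The vector field $\mathbf F[u_c]-\mathbf F[0]-G[u_c]e_1$ is continuous, compactly supported and divergence-free. Its flux through the hyperplane $x^1=0$ therefore vanishes. On that hyperplane $G[u_c]=|c\psi|^\vartheta$, so

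$$
\int\big(F^1[u_c]-F^1[0]\big)(0,x')\,dx'=|c|^\vartheta\int|\psi|^\vartheta\,dx'.
$$

(For $d=1$, omit the integrals and take $\psi=1$.) The left side is a $C^{s'}$ function of $c$. The right side is not, because $\vartheta<s'$ and $\vartheta$ is not an integer. ■

## 5. Alternate form of the homotopy operator in 1D

In 1D the flux is unique up to a constant, and the series (10) reduces to one integral. The resulting formula is elementary. It is the fundamental theorem of calculus along a path determined by the jet. Fix a smooth function $\chi$ that equals $0$ near $(-\infty,-1]$ and $1$ near $[0,\infty)$.

**Theorem 16.** *Let $d=1$ and let $f$ be null. Up to an additive constant,*

$$
(\mathcal Hf)(z)=\int_{x-1}^xf\big[\chi(\cdot-x)\,T_z\big](y)\,dy.\tag{16}
$$

*Proof.* Choose $u\in C_c^\infty$ with jet $z$ at $x$. By Theorem 12, $(\mathcal Hf)[0]$ is constant, and $(\mathcal Hf)(z)$ equals this constant plus $\int_{-\infty}^xf[u]\,dy$. For small $\eta>0$, put

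$$
w_\eta(y)=\chi(y-x)\,T_z(y)+\chi\big((y-x)/\eta\big)\big(u(y)-T_z(y)\big).
$$

Then $w_\eta\in C_c^\infty$ and $w_\eta=u$ on $[x,\infty)$. By (2), $f[w_\eta]$ and $f[u]$ have the same integral over $(-\infty,x]$.

On $(-\infty,x-\eta]$ we have $w_\eta=\chi(\cdot-x)T_z$. On $[x-\eta,x]$, Taylor's theorem bounds the $M$-jet of $w_\eta$ uniformly in $\eta$. Letting $\eta\to0$ gives (16). ■

In (16), the double sum of derivatives in (1) has been replaced by $f$ itself.

**Example 17.** Let $f=D_xF$, where $F$ is a homogeneous polynomial of degree $k\ge1$ in $u,\dots,u_{(M-1)x}$. A convenient path is $w(y)=e^yP(y)$, where $P\in\mathcal P$ is chosen so that $w$ has the prescribed jet at $y=0$. Since $F[w]\to0$ as $y\to-\infty$,

$$
F=\int_{-\infty}^0f[w]\,dy.
$$

The integrand is $e^{ky}$ times a polynomial of degree at most $k(M-1)$. Gauss–Laguerre quadrature therefore gives $F$ exactly from $\lfloor k(M-1)/2\rfloor+1$ values of $f$.

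## 6. Discrete and differential-difference homotopy operators

We now add lattice variables $n\in\mathbb Z^{d'}$ and allow $d=0$. Let $f_n$ depend on $n$, on $x$, and on the $M$-jets of $u_{n+k_1},\dots,u_{n+k_J}$, where $k_1<\dots<k_J$ in lexicographic order. As before, $f_n[0]=0$. The shift by $k$ is denoted by $\mathrm D^k$, and $\Delta_i=\mathrm D^{e_i}-\mathrm I$.

We call $f_n$ *null* if $\sum_n\int f_n[u]\,dx=0$ for every $u$ that is smooth in $x$ and has compact support in $(n,x)$.

The lattice variables are handled by setting arguments to zero one at a time. This device is classical; for one lattice variable see Hattori and Takesue [7], and for its use with cellular automata see also [6].

**Definition 18.** Let $f_n^{(j)}$ be $f_n$ with the fields at $n+k_1,\dots,n+k_{j-1}$ set to zero. Thus $f_n^{(1)}=f_n$ and $f_n^{(J+1)}=0$. Put

$$
\hat f_n=\sum_{j=1}^J\mathrm D^{-k_j}\big(f_n^{(j)}-f_n^{(j+1)}\big).
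$$

Telescoping each $\mathrm I-\mathrm D^{-k_j}$ along a lattice path gives

$$
f_n-\hat f_n=\sum_i\Delta_iG_n^i,\tag{17}
$$

where each $G^i_n$ is a finite signed sum of shifts of the functions $f_n^{(j)}$.

**Theorem 19.** *Let $f_n\in C^s$ be null, $s\ge0$. Then*

$$
f_n=\operatorname{Div}\mathcal H\hat f_n+\sum_i\Delta_iG^i_n,
$$

*with $\mathcal H\hat f_n\in\mathcal Z^{s+1/M}$ and $G_n^i\in C^s$. Here $\mathcal H$ treats the shifted fields as separate dependent variables. If $d=0$, then $\hat f_n=0$ and the first term is absent.*

*Proof.* By (17), $\hat f_n$ is null. It depends only on the fields at sites $\ge n$, and it vanishes when the field at $n$ is zero.

Fix $n$, and take a compactly supported $u$ that vanishes at all sites less than $n$. Let $u'$ be obtained by also setting $u_n=0$. For $n'\ne n$ we have $\hat f_{n'}[u]=\hat f_{n'}[u']$, while $\hat f_n[u']=0$. Subtracting the null conditions for $u$ and $u'$ gives $\int\hat f_n[u]\,dx=0$.

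For $d=0$ this says $\hat f_n=0$. For $d\ge1$ it says that each $\hat f_n$ is null in the sense of Definition 1, and Theorems 12 and 13 apply. ■

**Example 20.** For $d=0$, $d'=1$ and shifts $0,\dots,J-1$, equation (17) holds with $G_n=\sum_{j=1}^{J-1}\mathrm D^{-j}f_n^{(j+1)}$.

The lattice example of [8] is $f_n=\phi_{n+2}-\phi_n$, with $\phi_n=\sin(u_{n+1})\cos^2(v_n^2)$. Here

$$
f_n^{(2)}=\phi_{n+2}-\sin u_{n+1},\qquad f_n^{(3)}=\phi_{n+2},\qquad f_n^{(4)}=\sin u_{n+3}.
$$

Hence $G_n=(\phi_{n+1}-\sin u_n)+\phi_n+\sin u_n=\phi_{n+1}+\phi_n$. This is the answer found in [8], obtained here by substitutions alone.

## 7. Conclusions

The total divergence can be inverted without differentiating the integrand, in any dimension and in the presence of lattice variables. Every locally bounded Borel null Lagrangian has a Hölder continuous flux. For order $M$, the best general gain in regularity is exactly $1/M$, and the single linear operator (10) attains it for all $s\ge0$.

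Two limitations remain. The integrand must be locally bounded on the whole jet space, so functions with poles still require methods such as those of [9,13]. Also, for $d\ge2$ the operator is a convergent series of integrals and is not designed to produce short symbolic fluxes.
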